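\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\chain}[1]{\underline{#1}}
\newcommand{\rsfree}{$(\chain{r}+\chain{s})$-free}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Sharp Asymptotics for First-Fit]{Sharp Asymptotics for First-Fit on Posets Excluding a Long and a Short Incomparable Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge s\ge 2$. We prove that First-Fit uses at most $(r-1)(w-1)+29\sqrt{rs}\,w$ chains on a poset of width $w$ that has no two incomparable chains of sizes $r$ and $s$. We deduce that, as $r\to\infty$, the worst case is $(1+o(1))(r+s)(w-1)$, uniformly in $w\ge2$, whenever $s=o(r)$. A construction shows that the condition $s=o(r)$ is also necessary. When $r=s=k$, we lower the leading constant in the upper bound from $6+4\sqrt2$ to $8$, and we show that First-Fit can be forced to use $3.228(k-2)w$ chains once $w$ is large.
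\end{abstract}

\maketitle

\section{Introduction}

The \emph{width} of a poset is the greatest number of pairwise incomparable elements in it, and its \emph{height} is the greatest number of elements in a chain. Dilworth's theorem partitions a finite poset of width $w$ into $w$ chains. An on-line algorithm has a harder task: it receives the elements one at a time and must commit each to a chain on arrival. The simplest such algorithm is First-Fit, which keeps its chains in a list and adds each element to the earliest chain that can accept it. Kierstead~\cite{K86} observed that First-Fit may need any number of chains even when $w=2$. Good bounds therefore require a restriction on the poset.

The most studied restriction is to interval orders, where Kierstead~\cite{K88} gave the first linear bound. The Column Construction Method of Pemmaraju, Raman, and Varadarajan~\cite{PRV} leads to the bound $8w$ (see also~\cite{NS}), and Faghfoor Maghrebi~\cite{FM} recently reduced the constant to $3+2\sqrt2$. Kierstead, Smith, and Trotter~\cite{KST}, extending a construction of Chrobak and \'Slusarek~\cite{CS}, showed that it is at least $5$.

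Call a poset \emph{\rsfree} if it has no chains $X$ and $Y$ of sizes $r$ and $s$ such that each element of $X$ is incomparable to each element of $Y$. The case $r=s=2$ gives the interval orders~\cite{F}. Throughout the paper, $r\ge s\ge2$ and $w\ge2$. We write $\FF(r,s,w)$ for the largest number of chains that First-Fit can be made to use on a finite \rsfree\ poset of width at most $w$, and we put
\[
R(r,s)=\liminf_{w\to\infty}\FF(r,s,w)/w .
\]
Bosek, Krawczyk, and Szczypka~\cite{BKS} proved that $\FF(r,s,w)=O(rw^2)$. Joret and Milans~\cite{JM} obtained the linear bound $8(r-1)(s-1)w$. Dujmovi\'c, Joret, and Wood~\cite{DJW} then showed that
\[
(k-1)(w-1)\le\FF(k,k,w)\le 8(2k-3)w .
\]
Their upper bound is a reduction to interval orders, so by~\cite{FM} its factor $8$ can be replaced by $3+2\sqrt2$. For fixed $s$ and large $r$, the coefficient of $rw$ in these upper bounds is $8$ when $s=2$ and $6+4\sqrt2\approx11.66$ when $s\ge3$.

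We show that the correct coefficient is $1$. More precisely, we prove in Theorems~\ref{thm:upper} and~\ref{thm:lower} that
\[
(r+s-2)(w-1)\ \le\ \FF(r,s,w)\ \le\ (r-1)(w-1)+29\sqrt{rs}\,w .
\]
Hence $\FF(r,s,w)$ is asymptotic to $(r+s)(w-1)$, uniformly in $w$, when $s=o(r)$. One might expect this formula to hold for every $s$. It does not: we also prove that $R(r,s)\ge r+s+s/3200-3$. Thus the formula holds uniformly in $w$ \emph{if and only if} $s=o(r)$ (Corollary~\ref{cor:iff}).

When $s$ is comparable to $r$, we improve the bounds on both sides, although they do not meet. We show that $\FF(r,s,w)\le(4+o(1))(r+s)w$ as $r\to\infty$ and that $R(r,s)\ge\rho^*(s-2)$, where
\[
\rho^*=\min_{0<\theta<1}\Bigl(\frac1\theta+\frac1{1-\theta^2}\Bigr)=3.2287\ldots
\]
In particular, $\rho^*(k-2)\le R(k,k)\le(8+o(1))k$. Our upper bounds are aimed at large $r$; for small $r$ the earlier ones are better.

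Section~\ref{sec:columns} develops a version of the Column Construction Method that takes advantage of long chains, and Section~\ref{sec:layouts} applies it to \rsfree\ posets. Sections~\ref{sec:cyl} and~\ref{sec:bricks} contain the constructions.

\section{Evolution of Columns}\label{sec:columns}

Following~\cite{JM}, a \emph{First-Fit chain partition} of $P$ is a partition into non-empty chains $C_1,\dots,C_m$ such that, whenever $i<j$, each element of $C_j$ is incomparable to an element of $C_i$. These are exactly the possible outputs of First-Fit. The elements of $C_j$ are said to have \emph{color} $j$. We write $[n]$ for $\{1,\dots,n\}$.

A \emph{segment} is a finite non-empty set of consecutive integers, and two segments \emph{touch} if their union is a segment. A \emph{layout of depth at most $p$} assigns a segment $I(x)$ to each $x\in P$ so that the following hold.
\begin{enumerate}
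\item[(L1)] If $x<y$, then $\min I(x)\le\min I(y)$ and $\max I(x)\le\max I(y)$.
\item[(L2)] If $x$ and $y$ are incomparable, then $I(x)$ and $I(y)$ touch.
\item[(L3)] For each integer $q$, the set $\{x\colon q\in I(x)\}$ has height at most $p$.
\end{enumerate}

Our goal in this section is to show that First-Fit uses at most about $4pw$ chains on a poset with such a layout. The constant is smaller than is possible for interval orders. The reason is that an element lying in a chain with an element of larger color must have a second element of its own color nearby. The first lemma makes this precise.

\begin{lemma}\label{lem:blocks}
Let $P$ have width at most $w$ and a layout $I$ of depth at most $p$, and fix a First-Fit chain partition of $P$. Each $x\in P$ can be given a segment $J(x)\supseteq I(x)$ and a weight in $\{1,2\}$ with the following properties.
\begin{enumerate}
\item For each integer $q$, the elements $x$ with $q\in J(x)$ have total weight at most $\Lambda=(\sqrt p+\sqrt2)^2w$.
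\item If $z$ has weight $1$, then there is an element $z'\ne z$ of the same color such that $J(z)$ and $J(z')$ touch.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\lceil\sqrt{p/2}\,\rceil$. Partition $P$ into at most $w$ chains, and cut each chain into blocks of $b$ consecutive elements, allowing the top block to be smaller. Let $J(x)$ be the smallest segment containing $I(y)$ for all $y$ in the block of $x$. In each block, choose one element of largest color as the \emph{leader}. Leaders have weight $2$, and all other elements have weight $1$.

Suppose that $q$ lies in the segments of $\nu\ge2$ blocks of one of these chains. Let $x$ be the top element of the lowest such block, and let $y$ be the bottom element of the highest. By (L1), we have $\max I(x)\ge q\ge\min I(y)$, and so $q\in I(z)$ whenever $x\le z\le y$. Now (L3) gives $(\nu-2)b+2\le p$. The chain therefore contributes weight at most
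\[
\nu(b+1)\le p+\frac{p-2}{b}+2b\le(\sqrt p+\sqrt2)^2
\]
at $q$. The bound $\nu(b+1)\le(\sqrt p+\sqrt2)^2$ is clear when $\nu\le1$. This proves (1).

For (2), let $z^*$ be the leader of the block of $z$, so that $J(z^*)=J(z)$. If $z^*$ has the color of $z$, take $z'=z^*$. Otherwise $z^*$ has a larger color, so it is incomparable to some $z'$ with the color of $z$. Since $z$ is comparable to $z^*$, we have $z'\ne z$, and (L2) finishes the proof.
\end{proof}

Let $S$ be a finite set of integers, whose members we call \emph{columns}. We list $S$ in increasing order and let $\dist_S$ denote distance in this list. Columns at distance $1$ are \emph{neighbors}. For a non-negative function $u$ on the integers and a column $q\in S$, let
\[
\Phi_S(u,q)=\sum_{q'\in S}2^{-\dist_S(q,q')}\,u(q').
\]
As in~\cite{PRV}, we pass through the colors in order while discarding columns. The geometric weights are closely related to the certificates of~\cite{FM}. The next lemma tells us which column can be discarded.

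\begin{lemma}\label{lem:delete}
If $q$ maximizes $\Phi_S(u,\cdot)$ on $S$, then $\Phi_{S-q}(u,q')\le\Phi_S(u,q')$ for all $q'\in S-q$.
\end{lemma}

\begin{proof}
Write $\Phi_S(u,q)=\lambda+u(q)+\mu$, where $\lambda$ and $\mu$ collect the terms to the left and to the right of $q$. If $q$ has a left neighbor, then the value there is $2\lambda+(u(q)+\mu)/2$, and maximality gives $2\lambda\le u(q)+\mu$. This is also true if there is no left neighbor, as then $\lambda=0$. Likewise $2\mu\le u(q)+\lambda$. Together these imply $\lambda\le u(q)$ and $\mu\le u(q)$.

Let $q'$ be at distance $i$ to the left of $q$. When $q$ is deleted, the terms for columns to the left of $q$ do not change, and the sum of the other terms changes from $2^{-i}(u(q)+\mu)$ to $2^{-i}\cdot2\mu$. This is not an increase. The case that $q'$ is to the right of $q$ is symmetric.
\end{proof}

We can now run the evolution.

\begin{lemma}\label{lem:evolution}
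If $P$ has width at most $w$ and a layout of depth at most $p$, then every First-Fit chain partition of $P$ has at most $4(\sqrt p+\sqrt2)^2w$ chains.
\end{lemma}

\begin{proof}
Let the partition be $C_1,\dots,C_m$ with $m\ge1$, and apply Lemma~\ref{lem:blocks}. Let $u_j(q)$ be the total weight of the elements $x$ of color greater than $j$ with $q\in J(x)$. We construct sets $S_0\supseteq\dots\supseteq S_m$ such that
\begin{enumerate}
\item[(a)] $J(x)$ meets $S_j$ for each element $x$ of color at least $j$, and
\item[(b)] $\Phi_{S_j}(u_j,q)\le3\Lambda-3j/4$ for each $q\in S_j$.
\end{enumerate}
This suffices: $S_m$ is non-empty by (a), so (b) gives $m\le4\Lambda$.

Let $S_0$ be the union of all the segments $J(x)$. Since $u_0\le\Lambda$, both conditions hold for $j=0$. Now let $j\ge1$ and $S=S_{j-1}$. Put $\delta=u_{j-1}-u_j$, so that $\delta(q)$ is the weight of color $j$ at $q$. We first observe the following.
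\begin{enumerate}
\item[$(*)$] If $q\in S$ and $\delta(q)=1$, then $\delta(q')\ge1$ for some neighbor $q'$ of $q$.
\end{enumerate}
Indeed, $q\in J(z)$ for exactly one $z\in C_j$, and $z$ has weight $1$. Take $z'$ as in Lemma~\ref{lem:blocks}. By (a), the segment $J(z')$ contains a column of $S$, and this column is not $q$. The neighbor of $q$ in its direction lies in the segment $J(z)\cup J(z')$, which proves $(*)$.

Call $q\in S$ \emph{safe} if $\Phi_S(\delta,q)\ge3/4$. We claim that $J(x)$ contains a safe column whenever $x$ has color at least $j$. Choose $z\in C_j$ equal or incomparable to $x$, and choose $q\in J(x)\cap S$ and $q'\in J(z)\cap S$ as close together as possible. Because $J(x)\cup J(z)$ is a segment, $q$ and $q'$ are equal or neighbors. If $\delta(q)\ge1$, then $q$ is safe. Otherwise $q'$ is a neighbor of $q$ with $\delta(q')\ge1$. By $(*)$, either $\delta(q')\ge2$, or $\delta\ge1$ at the other neighbor of $q'$. In both cases $\Phi_S(\delta,q)\ge1/2+1/4$, as claimed.

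Every safe column $q$ satisfies $\Phi_S(u_j,q)\le3\Lambda-3j/4$. Starting from $S$, repeatedly delete a column that maximizes $\Phi(u_j,\cdot)$ on the current set, for as long as the maximum exceeds $3\Lambda-3j/4$. By Lemma~\ref{lem:delete}, no value ever increases, so no safe column is deleted. The resulting set $S_j$ satisfies (a) and (b).
\end{proof}

\section{Two Layouts}\label{sec:layouts}

Our first layout covers the whole poset. Like Lemma~3.1 of~\cite{JM}, it is built from heights of elements. Its depth generalizes the value $2k-3$ in~\cite{DJW}.

\begin{lemma}\label{lem:height}
Every finite \rsfree\ poset has a layout of depth at most $r+s-3$.
\end{lemma}

\begin{proof}
Let $h(x)$ be the size of a longest chain whose top is $x$. Let $g(x)$ be the maximum of $h(y)$ over all $y\not>x$, and let $I(x)$ be the segment from $h(x)$ to $\max\{h(x),g(x)-1\}$. Both $h$ and $g$ are non-decreasing, so (L1) holds. If $x$ and $y$ are incomparable and $h(x)\le h(y)$, then $g(x)\ge h(y)$, so (L2) holds.

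Let $x_1<\dots<x_n$ be a chain with $q\in I(x_i)$ for all $i$. We may assume that $n\ge s$, since $s-1\le r+s-3$. We have $h(x_1)<h(x_s)\le q-(n-s)$. Hence $g(x_1)\ge q+1$, and some $y\not>x_1$ has $h(y)\ge q+1$. In a longest chain with top $y$, let $Y$ consist of the elements $z$ with $h(x_s)\le h(z)\le q+1$. Then $|Y|\ge n-s+2$. No $z\in Y$ satisfies $z\ge x_1$, as that would give $y>x_1$. No $z\in Y$ satisfies $z\le x_s$, as that would force $z=x_s>x_1$. Thus $Y$ is incomparable to $\{x_1,\dots,x_s\}$, and so $n-s+2\le r-1$.
\end{proof}

The second layout covers only the elements of large color, but it has much smaller depth when $s$ is small. Here the segment of $x$ is the set of places that $x$ can occupy in a linear extension. Its length is thus controlled by the number of elements incomparable to $x$, and hence by the color of $x$.

\begin{lemma}\label{lem:degree}
Let $P$ be a finite \rsfree\ poset of width at most $w$ with a First-Fit chain partition. Let $K=(r-1)(w-1)$, and let $n$ be a positive integer. The subposet of elements whose color is at least $K+\lceil K/n\rceil$ has a layout of depth at most $(n+1)(s-1)$.
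\end{lemma}

\begin{proof}
For $x\in P$, let $\alpha(x)=|\{z\in P\colon z<x\}|$ and $\beta(x)=|\{z\in P\colon z\not>x\}|$. Let $I(x)=\{\alpha(x)+1,\dots,\beta(x)\}$. Condition (L1) is clear. If $x$ and $y$ are incomparable, then neither $y$ nor any element below it is above $x$. So $\alpha(y)<\beta(x)$, and symmetrically $\alpha(x)<\beta(y)$, which gives (L2). The size of $I(x)$ is one more than the number of elements incomparable to $x$, and is therefore at least the color of $x$.

Consider a chain $x_1<\dots<x_s$. The difference $\beta(x_1)-\alpha(x_s)$ is at most the number of elements $z$ with $z\not>x_1$ and $z\not<x_s$. These elements are incomparable to the entire chain. They form a subposet of height at most $r-1$ and width at most $w-1$, so there are at most $K$ of them. Hence the segments of a chain of size $s$ have at most $K$ integers in common.

Let $\ell=\lceil K/n\rceil$, and let $X$ be a chain of elements of color at least $K+\ell$ whose segments all contain $q$. For each $x\in X$, choose a subsegment of $I(x)$ that has size $K+\ell$ and contains $q$. The minima of these subsegments lie among $K+\ell\le(n+1)\ell$ consecutive integers. Divide these integers into $n+1$ ranges, each of at most $\ell$ consecutive integers. Subsegments whose minima lie in the same range share at least $K+1$ integers. So each range accounts for at most $s-1$ elements of $X$, and (L3) follows.
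\end{proof}

Each layout yields one half of our upper bound.

\begin{theorem}\label{thm:upper}
For all $r\ge s\ge2$ and $w\ge2$,
\begin{align*}
\FF(r,s,w)&\le(r-1)(w-1)+29\sqrt{rs}\,w,\quad\text{and}\\
\FF(r,s,w)&\le4\bigl(\sqrt{r+s-3}+\sqrt2\,\bigr)^2w .
\end{align*}
\end{theorem}

\begin{proof}
The second bound follows from Lemmas~\ref{lem:evolution} and~\ref{lem:height}. For the first, note that removing an initial list of chains from a First-Fit chain partition leaves a First-Fit chain partition of the remaining elements. By Lemmas~\ref{lem:evolution} and~\ref{lem:degree}, for every $n\ge1$ we have
\[
\FF(r,s,w)\le K+\frac Kn+4(\sqrt p+\sqrt2)^2w,\qquad\text{where } p=(n+1)(s-1).
\]
Take $n=\lceil\frac12\sqrt{r/s}\,\rceil$. Then $K/n\le2\sqrt{rs}\,w$ and $p\le\frac12\sqrt{rs}+2s\le\frac52\sqrt{rs}$. Since $2\le\sqrt{rs}$, the last term is at most $4(\sqrt{5/2}+1)^2\sqrt{rs}\,w<27\sqrt{rs}\,w$.
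\end{proof}

When $s=o(r)$, the same computation allows $29$ to be replaced by $4+o(1)$.

\section{Cylinders}\label{sec:cyl}

It is convenient to use infinite posets in this section. This is harmless. Given a First-Fit chain partition of an infinite poset into $m$ chains, select an element of color $m$. For each selected element, select an incomparable element of each smaller color. The process ends with a finite subposet that has a First-Fit chain partition into $m$ chains.

Let $t=r+s-2$ and $v=w-1$. A \emph{point} is a pair $x=(\pos(x),\row(x))\in[t]\times[v]$. We picture positions as increasing to the right and rows as increasing upward. Write $x\prec y$ if $\pos(x)<\pos(y)$ and $\row(x)\le\row(y)$. The \emph{cylinder} has an element $x^k$ for each point $x$ and each \emph{level} $k\in\ZZ$, with $x^k<y^l$ if and only if
\[
l=k\text{ and }x\prec y,\qquad\text{or}\qquad l=k+1\text{ and }y\not\prec x,\qquad\text{or}\qquad l\ge k+2 .
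\]
Transitivity follows directly from that of $\prec$. When $v=1$, this is a periodic form of Kierstead's example~\cite{K86}. The \emph{thread} of $x$ is the chain $\{x^k\colon k\in\ZZ\}$. By the definition of the order, no element lies strictly between $x^k$ and $x^{k+1}$. For a set $D$ of points, let $D^k=\{x^k\colon x\in D\}$.

\begin{lemma}\label{lem:cylinder}
The cylinder has width at most $w$ and is \rsfree.
\end{lemma}

\begin{proof}
Classify the elements $x^k$ by the value of $\row(x)-k$ modulo $w$. Two elements of a class on the same level share a row. If $x^k$ and $y^{k+1}$ are in the same class, then $\row(y)=\row(x)+1$, and so $y\not\prec x$. Hence the $w$ classes are chains.

Let $\sigma$ be the automorphism $x^k\mapsto x^{k+1}$. The definition of the order shows that $f\not\le e$ implies $e<\sigma(f)$. Suppose that $X$ and $Y$ are incomparable chains of sizes $r$ and $s$, and shift levels so that $\min X=x^0$. Then $\max X<\sigma(\min Y)$ and $\sigma(\max Y)<x^2$. We obtain a chain of $r+s-1=t+1$ elements strictly between $x^0$ and $x^2$.

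Such a chain has the form $U^0\cup V^1\cup W^2$. Here $x\prec y$ for $y\in U$, and $y\prec x$ for $y\in W$, while neither relation holds for $y\in V$. Let $i=\pos(x)$, so that $|U|\le t-i$ and $|W|\le i-1$. Since $V$ is a chain under $\prec$, one of the following cases occurs.

If $V\subseteq\{x\}$, then the chain has at most $t$ elements. Suppose instead that all points of $V$ have position at least $i$ and lie in rows below $x$. For $y\in U$ and $z\in V$, the relation $y^0<z^1$ forces $\pos(z)\ge\pos(y)$. So positions increase along $U$ and then $V$, with at most one repetition, and $|U|+|V|\le t-i+1$. In the last case, all points of $V$ have position at most $i$ and lie in rows above $x$, and symmetrically $|V|+|W|\le i$. In every case the chain has at most $t$ elements, a contradiction.
\end{proof}

A \emph{gap} of a chain is the set of elements strictly between two consecutive members, or above its maximum, or below its minimum. In the posets of this section, levels are finite and elements two or more levels apart are comparable. So an element outside a chain is comparable to all of that chain precisely when it lies in a gap. An ordered partition into non-empty chains is therefore a First-Fit chain partition if and only if the gaps of each chain contain only elements of smaller color.

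The threads have empty gaps, so they form a First-Fit chain partition into $tv$ chains. To gain more chains, we stretch two small blocks of elements and reconnect some of the threads around them.

Assume that $s\ge14$ and that $w$ is large. Let $g=\lfloor(s-1)/13\rfloor$ and $d=\lfloor v/242\rfloor$. For $0\le i\le24$, \emph{strip} $i$ consists of the positions $ig+1,\dots,(i+1)g$; note that $25g\le t$. We choose $26$ rectangles of points, called \emph{blocks}, as follows.
\[
\begin{array}{l|l|c}
\text{block}&\text{strips}&\text{number of rows}\\\hline
X_i\quad(0\le i\le11)&12+i&10d\\
Y_i\quad(0\le i\le11)&i&10d\\
A&1,\dots,10&d\\
B&13,\dots,22&d
\end{array}
\]
The blocks occupy disjoint intervals of rows. From bottom to top, their order is
\[
X_{11},\dots,X_0,\ Y_{11},\dots,Y_0,\ A,\ B .
\]
Each block has $10gd$ points. Call a point \emph{vacant} if it lies in a row of $A$ and in strip $11$ or $12$, or in a row of $B$ and in strip $23$ or $24$. There are $4gd$ vacant points.

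The elements of $A^0$ and $B^{-1}$ are \emph{long}. For a long element $e$, its \emph{home} is the one of these two sets that contains it, and $\hat e$ is the element $2g$ positions to its right in the same row and level. We obtain $P$ from the cylinder in two steps. First, delete the threads of the vacant points. Second, for each long $e$ and each $f$ outside its home, remove the relation $e<f$ unless $\hat e<f$ in the cylinder. We write $<_P$ for the resulting relation.

\begin{lemma}\label{lem:stretch}
$P$ is an \rsfree\ poset of width at most $w$.
\end{lemma}

\begin{proof}
Let $e<_Pe'<_Pf$. We have $e<f$, so $e<_Pf$ unless $e$ is long and $f$ is outside its home. In that case, either $e'$ is outside the home and $\hat e<e'<f$, or $e'$ is in the home and $\hat e<\hat{e'}<f$. Thus $<_P$ is transitive.

The $w$ classes from Lemma~\ref{lem:cylinder} remain chains. Indeed, a long element $e$ is in the same class as $\hat e$, and each $f$ in that class with $e\le f\le\hat e$ is in the home of $e$ or has been deleted.

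Suppose that $X$ and $Y$ are incomparable chains in $P$ of sizes $r$ and $s$. Each home is convex and has height at most $10g<s$. So if $\min X$ is long, then the elements of $X$ in its home form a proper initial part of $X$. In this case, replace each such element $e$ with $\hat e$; otherwise leave $X$ unchanged. The result is a chain $X'$ in the cylinder with the same size and maximum as $X$. Define $Y'$ in the same way.

We claim that $\min X'\not\le\max Y'$ in the cylinder. Let $e=\min X$ and $f=\max Y=\max Y'$. If $e$ is not long, the claim holds because no relation $e<f$ was removed. Let $e$ be long, and suppose that $\hat e\le f$. If $f$ is in the home of $e$, then $e<_Pf$. If not, then $f\ne\hat e$, because $\hat e$ is in the home or has been deleted, and again $e<_Pf$. This contradiction proves the claim. Symmetrically $\min Y'\not\le\max X'$. So $X'$ and $Y'$ are incomparable, contrary to Lemma~\ref{lem:cylinder}.
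\end{proof}

Next we describe how threads are reconnected. Let $D$ and $E$ be blocks such that every element of $D^k$ is below every element of $E^l$ in $P$. List the points of $D$ in non-increasing order of position and those of $E$ in non-decreasing order of position. If $x$ and $y$ are the $i$th points of these lists, let the $i$th chain consist of the thread of $x$ up to level $k$ and the thread of $y$ from level $l$ on. We call this ordered family of $10gd$ chains the \emph{transfer} $D^k\to E^l$. The only gap of the $i$th chain that can be non-empty is the one between $x^k$ and $y^l$. An element of the transfer in this gap is either in $D^k$ and above $x^k$, or in $E^l$ and below $y^l$. In both cases it belongs to an earlier chain.

\begin{lemma}\label{lem:reconnect}
Some subposet of $P$ has a First-Fit chain partition into at least $tv+(g-\frac12)d-100g^2$ chains.
\end{lemma}

\begin{proof}
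We list the chains in five groups, in increasing order of color.
\begin{enumerate}
\item The threads of the points that are neither vacant nor in a block.
\item The transfers $X_{i-1}^{-1}\to X_i^0$ and $Y_{i-1}^0\to Y_i^1$ for $i\in[11]$, and the transfers $A^{-1}\to X_0^0$ and $Y_{11}^0\to B^0$, one after another in any order.
\item The transfer $X_{11}^{-1}\to Y_0^1$.
\item The threads of the points of $B$ up to level $-1$, in non-increasing order of position.
\item Certain two-element chains in $A^0$, described below.
\end{enumerate}
Each listed transfer satisfies the required comparability, and the chains are disjoint. Elements that are not used are deleted. Groups (1)--(4) contain one chain for each non-vacant point, namely the chain containing the lower end of its thread. This gives $tv-4gd$ chains. We now examine the gaps.

\emph{Group (1).} All gaps are empty.

\emph{Group (2).} It suffices to show that a gap of $D^k\to E^l$ contains no element over a block, except for elements of $D^k\cup E^l$. Except in $Y_{11}^0\to B^0$, the gap lies between $x^k$ and $y^{k+1}$, where $y$ is to the right of $x$ and in a lower row. By the definition of the cylinder, its elements are of two kinds:
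\begin{align*}
z^k&\quad\text{with }\row(z)\ge\row(x)\text{ and }\pos(x)<\pos(z)\le\pos(y);\\
z^{k+1}&\quad\text{with }\row(z)\le\row(y)\text{ and }\pos(x)\le\pos(z)<\pos(y).
\end{align*}
For $A^{-1}\to X_0^0$, the table shows that the only block elements of these kinds are in $A^{-1}\cup X_0^0$. For $X_{i-1}^{-1}\to X_i^0$, the only further candidates are in $B^{-1}$. For $Y_{i-1}^0\to Y_i^1$, they are in $A^0$. In these two cases, a further candidate $e=z^k$ is long, and $\pos(z)+2g>\pos(x)+2g>\pos(y)$. Hence $\hat e\not<y^{k+1}$, and $e$ is not in the gap in $P$.

For $Y_{11}^0\to B^0$, the gap consists of elements $z^0$ with $x\prec z\prec y$. Such a point $z$ lies in strip $11$ or later and in no row below $Y_{11}$. The only blocks that contain such points are $Y_{11}$ and $B$.

\emph{Group (3).} We must exclude the elements of groups (4) and (5). Since $X_{11}$ is to the right of $B$, no element of group (4) is above an element of $X_{11}^{-1}$. Since $y\prec z$ for all $y\in Y_0$ and $z\in A$, no element of $A^0$ is below an element of $Y_0^1$.

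\emph{Group (4).} The only gap that can be non-empty is above an element $x^{-1}$ with $x\in B$. The elements of group (4) above $x^{-1}$ lie in $B^{-1}$ further to the right, so they have smaller color. No element of $A^0$ is above $x^{-1}$, since $z\prec x$ for all $z\in A$.

\emph{Group (5).} Let $h=10g$, and translate coordinates so that $A=[h]\times[d]$. For $i\in[h-1]$ and each integer $\gamma$ with $h\le\gamma<d/2$, take the chain in $A^0$ given by
\[
(i,\gamma-i)\prec(i+1,d-\gamma-i).
\]
Order these chains by increasing $\gamma$, breaking ties arbitrarily. The coordinate sum is $\gamma<d/2$ at the lower point and $d+1-\gamma>d/2$ at the upper point. The chains are therefore disjoint. Coordinate sums increase strictly along $\prec$. So an element of group (5) that is below the lower point, or above the upper point, has a smaller value of $\gamma$. Nothing lies between the two points, as their positions are consecutive.

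We conclude that the list is a First-Fit chain partition. It has at least $tv-4gd+(10g-1)(d/2-10g)$ chains, which is at least the stated number.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $r\ge s\ge2$ and $w\ge2$, we have $\FF(r,s,w)\ge(r+s-2)(w-1)$. Moreover, $R(r,s)\ge r+s+s/3200-3$.
\end{theorem}

\begin{proof}
The threads of the cylinder give the first bound, which implies the second when $s\le13$. For $s\ge14$, Lemmas~\ref{lem:stretch} and~\ref{lem:reconnect} give $R(r,s)\ge t+(g-\frac12)/242$. Since $g\ge(s-13)/13$, this is at least $t+s/3200-1$.
\end{proof}

Combining the two directions identifies the range in which the cylinder is asymptotically extremal.

\begin{corollary}\label{cor:iff}
Let $s=s(r)$ satisfy $2\le s\le r$. As $r\to\infty$, the formula
\[
\FF(r,s,w)=(1+o(1))(r+s)(w-1)
\]
holds uniformly in $w\ge2$ if and only if $s=o(r)$.
\end{corollary}

\begin{proof}
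By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the ratio $\FF(r,s,w)/(w-1)$ lies between $r+s-2$ and $r+58\sqrt{rs}$. This proves sufficiency. If $s\ge\varepsilon r$ for some $\varepsilon>0$ and infinitely many $r$, then Theorem~\ref{thm:lower} gives $R(r,s)/(r+s)\ge1+\varepsilon/6400-o(1)$ along those $r$.
\end{proof}

\section{Walls of Bricks}\label{sec:bricks}

When $s$ is close to $r$, a different construction does much better. It starts from intervals that come in pairs, as suggested by Lemma~\ref{lem:blocks}.

A \emph{brick} is a real interval $[a,c]$ divided into two \emph{halves} $[a,b]$ and $[b,c]$, where $a<b<c$. A \emph{wall with $m$ colors} is a finite family of bricks, colored using all of $1,\dots,m$, that satisfies two conditions. Bricks of the same color are disjoint, and each half of a brick of color $j$ meets a brick of each color $i<j$. The \emph{density} of a wall is the largest number of halves that share a point.

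Our first lemma replaces each half by many chains of size about $s$. Milans and Wigal~\cite{MW} also use color classes of two elements that are arranged in opposite orders, in their construction for butterfly-free posets.

\begin{lemma}\label{lem:blowup}
If some wall has $m$ colors and density at most $\omega$, then $R(r,s)\ge(s-2)m/\omega$.
\end{lemma}

\begin{proof}
Let $h=s-2$; we may assume that $h\ge1$. Fix a positive integer $W$. For each half $I$, take elements $(I,\gamma,i)$ with $\gamma\in[W]$ and $i\in[h]$. If $I$ lies strictly to the left of $I'$, place all elements of $I$ below all elements of $I'$. Within a brick with left half $L$ and right half $M$, take the order generated by
\[
(L,\gamma,i)<(L,\gamma+1,i+1),\quad(M,\gamma,i)<(M,\gamma-1,i+1),\quad(L,\gamma,i)<(M,\gamma,i).
\]
Along each of these relations, neither endpoint of the half moves left. The union of the relations is therefore transitive. In particular, elements in intersecting halves of distinct bricks are incomparable.

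The halves that meet an antichain intersect pairwise, so they share a point. Each half is a union of $W+h-1$ chains. Hence the width is at most $\omega(W+h-1)$.

A chain within one brick has at most $h+1<s$ elements. So the minimum and maximum of a chain of size $s$ lie in disjoint halves. Given two such chains, the minimum of one is below the maximum of the other, because interval orders are $(\chain2+\chain2)$-free. Thus the poset is \rsfree.

For each triple $(j,\gamma,i)$, the elements $(I,\gamma,i)$ with $I$ a half of color $j$ form a chain. Order these $mWh$ chains lexicographically. Let $z$ lie in chain $(j',\gamma',i')$, and let $(j,\gamma,i)$ be an earlier triple. If $j<j'$, then the half of $z$ meets a half of color $j$, which supplies an element incomparable to $z$. If $j=j'$, let $x=(L,\gamma,i)$ and $y=(M,\gamma,i)$ in the brick of $z$. Each of $z<x$ and $z>y$ would imply $\gamma'<\gamma$, and no element lies strictly between $x$ and $y$. So $z$ is incomparable to $x$ or to $y$. We have a First-Fit chain partition, and the lemma follows by taking $W=\lfloor w/\omega\rfloor-h+1$ and letting $w\to\infty$.
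\end{proof}

To build walls, we adapt the caps and quasicaps of Kierstead, Smith, and Trotter~\cite{KST}. The scheme of strengthening a partial cap by attaching copies of it is theirs; the pairing of intervals leads to a different recurrence. Fix a rational $\rho$ with $1<\rho<\rho^*$. We build from the top color downward, and we call the depth below the top color \emph{time}.

A \emph{box} is a brick together with an interval $[\tau,\tau')$ of times, with rational endpoints, during which it is \emph{active}. A \emph{schedule} is a finite set of boxes in which simultaneously active bricks are disjoint. The \emph{load} $\lambda(z)$ of a point $z$ is the total duration of the boxes whose bricks contain $z$. Given a \emph{background} function $\varphi$, the \emph{demand} at $z$ is $\varphi(z)+\rho\lambda(z)$.

An \emph{anchor} is a non-zero point that is not an endpoint of any half. A half $I$ of a box that starts at time $\tau$ is \emph{supported} if it contains an anchor $z$ such that $I$ meets an active brick at every time in $[\tau,\varphi(z)+\rho\lambda(z))$.

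For rational $A\ge0$, a \emph{prop of strength $A$} is a schedule with the following properties. No box is active before time $1$. The point $0$ lies in an active brick throughout $[1,1+A)$. Finally, all halves are supported for the background that is $1+A$ to the left of $0$ and zero to the right. The empty schedule is a prop of strength $0$, and a prop also has every smaller non-negative rational strength.

We use a prop of strength $A$ as follows. Suppose that in some schedule, no brick containing the point $q$ is active at or after time $T$. Suppose also that the demand is at most $a$ immediately on one side of $q$ and at most $b$ immediately on the other side, where $a$, $b$, and $T$ are rational and
\begin{equation}\label{eq:attach}
b\le T+A(T-a).
\end{equation}
If $b\le T$, we do nothing. Otherwise $T>a$, and we transform the times of the prop by $\tau\mapsto a+\tau(T-a)$. We then squeeze the prop into a small neighborhood of $q$, sending $0$ to $q$ and the positive side to the side with demand at most $a$. The time map sends $0$ to $a$, sends $1$ to $T$, and sends $1+A$ to at least $b$. So we again have a schedule, the new halves are supported, and $q$ lies in an active brick throughout $[T,b)$. We call this \emph{attaching} the prop at $q$.

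\begin{lemma}\label{lem:props}
There are props of arbitrarily large strength.
\end{lemma}

\begin{proof}
Given $A,A'\ge0$, define $t_{-1}=t_0=1$ and $t_1=f_0=1+A'$. For $n\ge1$, let
\begin{equation}\label{eq:rec}
f_n=\rho(t_n-t_{n-2}),\qquad(1+A)t_{n+1}=f_n+Af_{n-1}.
\end{equation}
Suppose that a prop of strength $A$ exists, that $A'$ is rational, and that $t_0<t_1<\dots<t_N\ge t_{N+1}$ for some $N\ge1$. We construct a prop of strength $A'$.

Let $I_n=[n-1,n]$. For $n\in[N]$, let box $n$ have halves $I_n$ and $I_{n+1}$ and be active during $[t_{n-1},t_n)$. Box $1$ covers the point $0$ during $[1,1+A')$. The demand is $f_0$ to the left of $0$, is $f_n$ inside $I_n$ for $n\in[N]$, and is at most $f_N$ inside $I_{N+1}$. We use the midpoints of the $I_n$ as anchors.

For $n\in[N]$, the interval $I_n$ meets an active brick throughout $[t_{n-2},T_n)$, where $T_n=t_{\min\{n+1,N\}}\ge t_{n+1}$. Attach the given prop at $n-1$ with $(a,b,T)=(f_{n-1},f_n,T_n)$. This is allowed, since the boxes containing $n-1$ end by time $t_n$ and~\eqref{eq:rec} implies~\eqref{eq:attach}. Also attach it at $N+1$ with $(a,b,T)=(0,f_N,t_N)$, which is allowed since $f_N\le(1+A)t_{N+1}\le(1+A)t_N$. Now all halves are supported, and we have a prop of strength $A'$.

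Suppose that the supremum $A^*$ of the strengths is finite. We claim that for $A=A'=A^*$, some difference $h_n=t_n-t_{n-1}$ with $n\ge1$ is negative. By continuity, it is then negative for some strength $A\le A^*$ and some rational $A'>A^*$. The construction above yields a prop of strength $A'$, a contradiction.

To prove the claim, let $A=A'=A^*$ and $H(\theta)=\sum_{n\ge1}h_n\theta^n$. From~\eqref{eq:rec} we obtain $h_0=0$, $h_1=A$, and
\begin{align*}
(1+A)h_2&=\rho h_1-(1+A),\\
(1+A)h_3&=\rho h_2+A\rho h_1-A(1+A),\\
(1+A)h_{n+1}&=\rho(h_n-h_{n-2})+A\rho(h_{n-1}-h_{n-3})\qquad(n\ge3).
\end{align*}
Equivalently,
\[
H(\theta)=\frac{(1+A)\,\theta\,\bigl(A(1-\theta^2)-\theta\bigr)}{D(\theta)},\qquad D(\theta)=1+A-\rho\,\theta(1-\theta^2)(1+A\theta).
\]
Let $\theta_0\in[0,1)$ satisfy $A=\theta_0/(1-\theta_0^2)$. For $0<\theta\le\theta_0$, we have $A\ge\theta/(1-\theta^2)$. As a function of $A$, the expression $D(\theta)$ has slope $1-\rho\theta^2(1-\theta^2)$, which is positive since $\rho<4$. Substituting $\theta/(1-\theta^2)$ for $A$ therefore gives
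\[
D(\theta)\ge\theta\Bigl(\frac1\theta+\frac1{1-\theta^2}-\rho\Bigr)>0 .
\]
Also $D(0)>0$. Hence $D$ is positive on $[0,\theta_1]$ for some $\theta_1\in(\theta_0,1)$.

Pringsheim's theorem states that a power series with non-negative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence. If every $h_n$ were non-negative, then the series would converge at $\theta_1$, to a non-negative value. But the formula for $H$ is negative at $\theta_1$. This proves the claim.
\end{proof}

It remains to turn props into walls. The induction follows the extension of caps to walls in~\cite{KST}.

\begin{lemma}\label{lem:walls}
There is a constant $\Omega$ such that, for each integer $\omega\ge0$, some wall has density at most $\omega$ and at least $\rho(\omega-\Omega)$ colors.
\end{lemma}

\begin{proof}
Take a box with halves $[-1,0]$ and $[0,1]$ that is active during $[0,1)$, with background zero. Attach a prop of strength $\rho-1$ at each of $-1$ and $1$, with $(a,b,T)=(0,\rho,1)$. All halves of the resulting schedule are supported. Fix an anchor witnessing this for each half. Rescale time so that all starting and ending times, and all the numbers $\rho\lambda(z)$, are integers. Let $\Omega$ be twice the total duration of the boxes.

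We use induction on $\omega$. For $\omega\le\Omega$, the empty wall suffices. Otherwise let $m=\lceil\rho(\omega-\Omega)\rceil$. For each box and each integer $\tau<m$ at which it is active, take a copy of its brick with color $m-\tau$. Call these the \emph{outer} bricks.

Let $z$ be one of the fixed anchors, so that $1\le\lambda(z)\le\Omega$. By induction, after discarding surplus top colors, there is a wall of density at most $\omega-\lambda(z)$ with exactly $\max\{0,m-\rho\lambda(z)\}$ colors. Squeeze it into a neighborhood of $z$ that contains no endpoint of an outer half, using disjoint neighborhoods for distinct anchors. Delete from it every color that occurs on an outer brick containing $z$.

Bricks of the same color are now disjoint. The density is at most $\omega$ in the chosen neighborhoods and at most $\Omega$ elsewhere. Each half of a squeezed wall still meets all smaller colors, because a deleted color is supplied by an outer brick. An outer half with anchor $z$ meets each smaller color that exceeds $m-\rho\lambda(z)$, because it is supported. It meets the remaining colors near $z$. Finally, color $m$ occurs, because a box is active at time $0$.
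\end{proof}

\begin{theorem}\label{thm:diagonal}
For all $r\ge s\ge2$, we have $R(r,s)\ge\rho^*(s-2)$, where $\rho^*>3.228$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:blowup} to the walls of Lemma~\ref{lem:walls}. Let $\omega\to\infty$, and then let $\rho\to\rho^*$.
\end{proof}

\section{Concluding Remarks}

Two gaps remain. The first is the constant in the symmetric case. We have shown that $3.228-o(1)\le R(k,k)/k\le8+o(1)$, but we have not determined the limit or proved that it exists. Part of this gap is a factor of two. The posets of Lemma~\ref{lem:blowup} are built from pieces of height about $k$, whereas Lemma~\ref{lem:height} guarantees only depth about $2k$. Is $R(k,k)=(\rho^*+o(1))k$?

The second gap is in the term after $r$. For large $s$, our results give
\[
cs\le R(r,s)-(r+s)\le C\sqrt{rs}
\]
with absolute constants $c,C>0$. We do not know the order of this difference. In particular, is $R(r,2)-r$ bounded?

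\end{document}
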